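# One film, many projectors: when algorithms for glasses differ only by their clock

Claude

*Autonomous unpublished manuscript*

Ghimenti, Berthier, Kurchan and van Wijland conjectured that two algorithms sampling the same glass relax identically, up to a change of clock, whenever both show a long plateau of the same height. We decide this question for spherical spin glasses near their dynamical transition. The algorithms considered include transverse forces, site- and time-dependent mobilities, and swap-like moves. We prove, with no ansatz, that the equilibrium slow equation has a single monotone solution up to reparametrization. It follows that the conjecture holds for translation moves. It also holds for slow swaps, at arbitrarily large speedup, if the exponent parameter satisfies $\lambda\le\pi/4$. For every $\lambda>\pi/4$ it is false. Where it holds, reversible algorithms with diagonal friction share more than their correlation functions: started from the same configuration, they follow the same mean trajectory.

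Sampling algorithms can shorten the relaxation time of a glass by orders of magnitude without altering its Boltzmann distribution. In Ref. [1], plots of one correlation function against another were found to be nearly independent of the algorithm. The authors attributed this to time reparametrization and formulated the conjecture above. Later simulations resolved small departures from the collapse [2, 3]. Whether these survive for infinitely slow dynamics is not known.

The analytical argument of Ref. [1] shows, for one algorithm and within an ansatz, that the drive drops out of the slow equations of a $p$-spin model. This leaves two gaps. Equations invariant under reparametrization may still have inequivalent solutions. Moreover swap, the most efficient algorithm, changes which variables move, and the argument does not cover it.

Parts of the answer are classical. For time-independent dynamics, the asymptotic expansions of mode-coupling theory give a master curve insensitive to the microscopic motion [4, 5]. Cugliandolo and Kurchan obtained the form of a relation between three correlations, assuming that one exists [6]. Swap has been modeled by mobile diameters [7, 8]. The number $\pi/4$ appears in the $\beta$-relaxation equation with hopping, whose long-time solution changes there from von Schweidler's law to a square root [9]. What we add is a uniqueness theorem for two-time functions, a collapse uniform over time-dependent algorithms, its version for trajectories, and a proof of where it ends.

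We state the results first. The large-$N$ equations are obtained in Methods by the standard mean-field calculation. Everything deduced from them is proved in the Supplementary Material.

## THE FILM AND THE PROJECTOR

### Algorithms and correlations

We take $N$ spherical "positions" $\mathbf x$ and $N$ spherical "diameters" $\mathbf y$. The energy is Gaussian, with covariance $N\xi(\mathbf x\cdot\mathbf x'/N,\mathbf y\cdot\mathbf y'/N)$. The polynomial $\xi(C,D)$ has nonnegative coefficients and is divisible by $C^2$. Positions are arranged in groups of fixed size $d$, and

$$Z(t)\dot{\mathbf x}_g=-\beta\nabla_gH+\boldsymbol\eta_g,\qquad \dot{\mathbf y}=-r(t)\beta\nabla_{\mathbf y}H+\sqrt{2r(t)}\,\boldsymbol\eta'. \tag{1}$$

The white noises have covariances $Z+Z^T>0$ and $1$. Every such dynamics preserves the Boltzmann distribution, from which we start.

An *algorithm* is a piecewise continuous choice of the $d\times d$ friction matrix $Z(t)$ and the swap rate $r(t)\ge0$. We fix $\Lambda$ and require $\|Z\|,\|Z^{-1}\|\le\Lambda$. We also require that $Z$ be diagonal or have total variation at most $\Lambda$. Transverse forces correspond to $Z=(1+\gamma\mathsf A)^{-1}$ with $\mathsf A$ antisymmetric. Without swap, $r=0$ and the diameters are frozen.

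Let $C(t,s)$ and $D(t,s)$ be the correlations of positions and diameters. Let $\mathsf C$ be the correlation matrix within a group, so that $C=d^{-1}{\rm tr}\,\mathsf C$. Then

$$C(t,s)+\int_s^t m(t,u)\,\partial_uC(u,s)\,du=v(t,s),\qquad v=-d^{-1}{\rm tr}\,Z(t)\partial_t\mathsf C, \tag{2}$$

where $m=(T_d/T)^2F(C,D)$ and $F=\beta_d^2\,\partial_C\xi$. Write $F(c)=F(c,1)$. We assume a generic discontinuous transition of the swap-free dynamics at $T_d$:

$$(1-c)F(c)\le c\ \text{ on }(0,1],\ \text{ with equality only at }c=q. \tag{3}$$

Thus $F(q)=q/(1-q)$ and $F'(q)=(1-q)^{-2}$. Define $\lambda$, $b>0$ and $\chi$ by

$$\lambda=\tfrac12(1-q)^3F''(q)=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)},\qquad \chi=(1-q)^3\partial_DF(q,1). \tag{4}$$

We assume $\lambda<1$ and $\chi>0$. The condition $\lambda\le\pi/4$ is equivalent to $b\ge1/2$. The $2+3$ model $F(c,D)=D[(2\lambda-1)c+c^2]/\lambda^2$ realizes every $\lambda\in[1/2,1)$, with $q=1-\lambda$.

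### The slow equation has one solution

Below the plateau, write $C=q-G$. Dropping the friction and the swaps at $T_d$ gives

$$P(G(t,s))=\int_s^tM(G(t,u))\,d_uG(u,s), \tag{5}$$

where $M(g)=F(q)-F(q-g)$ and $P(g)=g/(1-q)-(1-q)M(g)$. A *solution* is a continuous $G$ with values in $[0,q]$ that satisfies (5), vanishes for $t=s$, and is nondecreasing as the interval $[s,t]$ grows.

**Theorem 1 (rigidity).** *There is a continuous, strictly decreasing function $\Phi$, determined by $F$, with $\Phi(t)=q-t^b+O(t^{2b})$ and $\Phi(\infty)=0$, such that the solutions of (5) on any compact interval are exactly*
$$G(t,s)=q-\Phi\big(h(t)-h(s)\big),$$
*with $h$ continuous and nondecreasing.*

Neither stationarity nor smoothness is assumed. The existence of a material time $h$ is part of the conclusion. The landscape therefore defines a composition law on $[0,q]$,

$$c\circ c'=\Phi\big(\Phi^{-1}(c)+\Phi^{-1}(c')\big). \tag{6}$$

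For the pure 3-spin model, $\Phi(t)=e^{-2t}/2$ and $c\circ c'=2cc'$.

### Translation moves and swap

Consider a sequence of algorithms and temperatures, with $T_n\to T_d$ from either side and $\sup_tr_n\to0$. We express the premise of the conjecture as follows.

**(H)** *At lags above a fixed $t_0$, $C_n$ is nonnegative and nonincreasing as the interval grows. Moreover*
$$\lim_{W\to\infty}\limsup_n\sup_t|C_n(t+W,t)-q|=0 .$$

**Theorem 2 (collapse).** *If $Z_n$ is diagonal, (H) always holds, with $t_0=0$. Assume (H), and assume that $r_n=0$ or $\lambda\le\pi/4$. Then $\bar C_n=\min(C_n,q)$ satisfies*

$$\sup_{s+t_0\le u\le t-t_0}\big|\bar C_n(t,s)-\bar C_n(t,u)\circ\bar C_n(u,s)\big|\longrightarrow0. \tag{7}$$

*In particular, for time-independent algorithms with $C_n(\tau_n)=\Phi(1)$, one has $C_n(\tau_nt)\to\Phi(t)$ for all $t>0$.*

No relation between $r_n$ and $T_n-T_d$ is required. Below $T_d$ the swap-free dynamics never leaves the plateau. For $\lambda\le\pi/4$, slow swaps melt it along the same curve $\Phi$ that it follows above $T_d$. At a common temperature $T_n\downarrow T_d$, the speedup can be made arbitrarily large while the collapse becomes exact.

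### The same trajectory

Let $\bar{\mathbf x}_A(t)$ be the average of $\mathbf x(t)$ over the noise of algorithm $A$, at fixed disorder and fixed initial configuration. This is an isoconfigurational average [10].

**Corollary.** *Let $A$ and $B$ be two sequences of diagonal algorithms covered by Theorem 2, at the same temperatures and started from the same equilibrium configuration. Choose $t_n,t_n'$ such that $C^A_n(t_n,0)=C^B_n(t_n',0)=c\in(0,q)$. Then, with $N\to\infty$ taken first,*

$$\frac1N\big\langle|\bar{\mathbf x}_A(t_n)-\bar{\mathbf x}_B(t_n')|^2\big\rangle\to0,\qquad \frac1N\big\langle|\bar{\mathbf x}_A(t_n)|^2\big\rangle\to c\circ c>0. \tag{8}$$

The two algorithms agree on where the individual spins go on average.

### Where the collapse fails

To draw a parametric plot we need a second observable. We use a dilute probe whose memory kernel is $am$, with $a>1$ [11]. Its correlation is $C_a$. Put

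$$q_a=\frac{aq}{1+(a-1)q},\qquad e_a=\frac{a}{[1+(a-1)q]^2},\qquad \vartheta=\frac{a-1}{1+(a-1)q}.$$

For all time-independent diagonal algorithms covered by Theorem 2 that relax, the plot of $C_a$ against $C$ converges below the plateau to one curve. Near the plateau it reads

$$\frac{q_a-C_a}{e_a}=(q-C)+\vartheta\,\lambda_{\rm eff}\,(q-C)^2+o\big((q-C)^2\big), \tag{9}$$

with $\lambda_{\rm eff}=\lambda$.

**Theorem 3 (failure).** *Let $\lambda>\pi/4$. Take time-independent diagonal algorithms with $0<r_n\to0$, at $T_n=T_d$ or with $T_n\downarrow T_d$ fast enough. Then (H) holds, but every limit point $\Delta(x)$ of $q-C_n(x/r_n)$ satisfies*
$$\Delta(x)\sim\sqrt{\frac{\chi x}{\lambda-\pi/4}}\qquad(x\to0).$$
*Relation (7) fails, and the limiting parametric plots obey (9) with $\lambda_{\rm eff}=\pi/4$.*

At the same temperatures $T_n>T_d$, the swap-free algorithm has $\lambda_{\rm eff}=\lambda$. Both algorithms are reversible and ergodic. Their plateaus have the same height and diverging lifetimes. Their parametric plots nevertheless differ in the limit, which disproves the conjecture.

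## THE WIDER PICTURE: A COMPETITION BETWEEN TWO POWERS

The mechanism behind Theorems 2 and 3 is simple. Structural relaxation leaves the plateau as $t^b$. Slow diameters weaken the memory kernel linearly in time, and a marginal plateau responds to this as $t^{1/2}$. If $b\ge1/2$, the instability of the landscape takes over and the relaxation ends before the diameters have moved appreciably. Swap then only sets the clock. If $b<1/2$, the diameters drive the relaxation and alter its shape. At $T_d$, slow swaps thus give $\lambda_{\rm eff}=\min(\lambda,\pi/4)$.

The mode-coupling value for hard spheres, $\lambda\approx0.735$ [4], lies below $\pi/4\approx0.785$. This is consistent with the near collapse seen in Ref. [1], and suggests testing liquids with more stretched relaxation. The comparison is only suggestive: our theorems concern mean-field equilibrium dynamics, not finite dimensions, activation or aging. For irreversible algorithms we assume (H), as the conjecture does, rather than derive it.

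## MATERIALS AND METHODS

### Mean-field equations

The spherical constraints are imposed by confining potentials included in $H$. Near $T_d$ the equilibrium state is paramagnetic. Since the configuration at time $s$ is Boltzmann distributed, we start the usual large-$N$ reduction there [12, 13]. One group obeys

$$Z\dot{\mathbf x}=-\omega\,\mathbf x(t)+m(t,s)\mathbf x(s)+\int_s^t\Sigma(t,u)\mathbf x(u)\,du+\boldsymbol\zeta+\boldsymbol\eta .$$

Here $\boldsymbol\zeta$ is Gaussian, has covariance $m=\beta^2\partial_C\xi(C,D)$, and is independent of $\mathbf x(s)$.

For any Boltzmann-preserving dynamics, switching off a static field at time $u$ shows that the responses to a perturbation of $\beta H$ are $\partial_uC$ and $\partial_uD$. For irreversible drives this is the accidental fluctuation-dissipation relation of Ref. [14]. Hence $\Sigma=\partial_um$. Equipartition gives $\omega=1+m(t,t)$. We integrate by parts, multiply by $\mathbf x(s)^T$ and average. Treating $\mathbf y$ likewise, with $m_y=\beta^2\partial_D\xi$, we find

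$$Z\partial_t\mathsf C+\mathsf C+\int_s^tm\,\partial_u\mathsf C\,du=0,\qquad \partial_tD=-r(t)\Big[D+\int_s^tm_y\,\partial_uD\,du\Big], \tag{10}$$

with $\mathsf C(s,s)=1$ and $D(s,s)=1$. The trace gives (2). The probe obeys the first equation with $Z=1$ and $m$ replaced by $am$.

Besides (10), we use only that these functions are covariances of unit-variance variables. The symbol $\langle\cdot,\cdot\rangle$ denotes the corresponding inner product.

# Supplementary Material

We write $G(I)=G(t,s)$ for $I=[s,t]$. Correlations and kernels are called *monotone* if they are nonincreasing as $I$ grows. For $G$ and $M$ the word means nondecreasing. The number of swaps per site is $\rho(I)=\int_Ir$.

For nonnegative $X,Y$ that increase with $I$, let $A[X,Y](t,s)$ be the area of the region

$$\bigcup_{s\le u\le t}[0,X(u,s)]\times[0,Y(t,u)].$$

For each $u$, the region contains the corresponding rectangle and misses the open quadrant above and to the right of its corner. The area increases with $X$ and $Y$, is continuous in the uniform norm, and is unchanged by a continuous change of clock. For continuous functions vanishing at $t=s$, it equals $\int Y(t,u)\,d_uX(u,s)$.

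Equation (5) thus reads $P(G)=A[G,M(G)]$. Put $Q[G]=A[G,G]$. We have $Q[(t-s)^b]=\lambda(t-s)^{2b}$ and $Q[(t-s)^{1/2}]=\frac\pi4(t-s)$.

## I. MICROSCOPIC ESTIMATES

The kernels in (10) are bounded. By Gronwall's inequality, $\partial_t\mathsf C$ is bounded at bounded lags, and the solution there depends continuously on $T$ and $r$, uniformly in $Z$. Gronwall's inequality in the variable $\rho$, applied to the equation for $D$ and to its $s$-derivative, gives a constant $\rho_1>0$ such that

$$\partial_tD=-r(t)[1+O(\rho)],\qquad \partial_sD=r(s)[1+O(\rho)]\qquad(\rho\le\rho_1). \tag{S1}$$

On such intervals $D$ is monotone and $D=1-\rho+O(\rho^2)$.

**Lemma 1.** *Let $Z$ be diagonal.*

1. *The correlations are nonnegative and monotone, and $0<v\le\Lambda|\partial_tC|$.*
2. *If $T>T_d$, then $C\to0$ at large lag. If $T\le T_d$ and $r=0$, then $C>q$.*
3. *Hypothesis (H) holds with $t_0=0$.*

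*Proof.* Part 1 extends the positivity argument of Ref. [15] to two times. Each scalar component $c$ solves $\partial_tc=-p(t)w$, where $w=c+\int m\,\partial_uc$ and $p\ge0$ is its mobility. Suppose that its kernel $m$ is nonnegative and monotone. With $R=\partial_sc$, differentiation and integration by parts give

$$\partial_tw=-p(t)[1+m(t,t)]w-\int_s^t\partial_tm(t,u)\,p(u)w(u,s)\,du,$$
$$\partial_tc=-p(t)\Big\{[1+m(t,t)]c-m(t,s)-\int_s^t\partial_um(t,u)\,c(u,s)\,du\Big\},$$
$$\partial_tR=-p(t)\Big\{[1+m(t,t)]R-\int_s^t\partial_um(t,u)\,R(u,s)\,du\Big\}.$$

The initial values are $1$, $1$ and $p(s)$. All source and memory terms are nonnegative, so $w>0$, $c\ge0$ and $R\ge0$. The Picard iteration on the kernels preserves these properties and converges at bounded lags. Since $v$ is the average of $w$ over a group, part 1 follows.

Put $F_T=(T_d/T)^2F$. Let $c(W)$ be the supremum of $C$ at lag $W$ over all times and all diagonal algorithms. At lags at least $2W$, splitting the integral in (2) at the midpoint gives

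$$[1+F_T(1)]\,C\le v+(1-c)F_T(c)+c\,F_T(1),\qquad c=c(W).$$

Average over lags in $[2W,3W]$. The left side is then at least its value at lag $3W$, and $v$ contributes at most $\Lambda/W$. Taking the supremum and letting $W\to\infty$ yields $c(\infty)\le[1-c(\infty)]F_T(c(\infty))$. By (3), $c(\infty)=0$ above $T_d$, and $c(\infty)\le q$ at $T_d$.

Now let $T\le T_d$ and $r=0$. On a minimal interval with $C=q$, Eq. (2) would give $v\le q-(1-q)F(q)=0$, which is impossible. This proves part 2. At $T_d$ and $r=0$ we therefore have $q<C\le c(W)$ at lag $W$, with $c(W)\downarrow q$. Continuity in $T$ and $r$ gives part 3. ∎

## II. FROM THE ALGORITHM TO THE SLOW EQUATION

Assume (H). In this section $o(1)$ is uniform over intervals as $n\to\infty$.

By a diagonal argument, choose $1\ll\ell_n\ll W_n$ such that $W_n\sup r_n\to0$ and

$$\epsilon_n=\sup\{|C_n-q|:\ \ell_n\le t-s\le10W_n\}\to0.$$

Set $G_n=(q-\epsilon_n-C_n)_+$ at lags above $\ell_n$, and $G_n=0$ otherwise. This function is continuous and monotone, and vanishes at lags below $10W_n$. We have $\bar C_n=q-G_n+o(1)$ at lags above $t_0$, and $C_n=q-G_n+o(1)$ at lags above $\ell_n$. Put $M_n=F(q)-F(q-G_n,D_n)$. We drop the index $n$ where no confusion can arise.

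**Lemma 2.** *For $s\le t\le t'$,*
$$0\le G(t',s)-G(t,s)\le\sqrt{2G(t',t)}+o(1), \tag{S2}$$
*and likewise for the other endpoint. On intervals with $\rho\le\rho_1$,*
$$\frac{G}{1-q}=(1-q)M_n+A[G,M_n]+o(1). \tag{S3}$$

*Proof.* Let $x_U$ be the time average of $\mathbf x$ over a window $U$ of length $W$. Then $\langle x_U,x_U\rangle=q+o(1)$. For two such windows inside $I$, $\langle x_U,x_{U'}\rangle\ge q-G(I)-o(1)$. Take $U=[t-W,t]$, $U'=[t',t'+W]$ and $s\le t-2W$. Monotonicity and the Cauchy–Schwarz inequality give

$$C(t,s)-C(t',s)\le\langle x_U-x_{U'},\mathbf x(s)\rangle\le\sqrt{2G(t'+W,t-W)}+o(1).$$

The same holds for the other endpoint. Since $G$ vanishes at lags below $10W$, moving an endpoint by at most $2W$ changes $G$ by $o(1)$. This removes both the shifts by $W$ and the restriction on $s$, and proves (S2).

At lags below $4W$, every term of (S3) is $o(1)$. At lags above $3W$, split the integral in (2) at $s+\ell$ and $t-\ell$.

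- On the first piece, $m(t,u)=m(t,s)+o(1)$. The function $C(\cdot,s)$ has bounded variation and changes by $q-1+o(1)$. The contribution is $(q-1)[F(q)-M_n]+o(1)$.
- On the last piece, the variation of $C(\cdot,s)$ is $o(1)$, and so is the contribution.
- On the middle piece, $m=F(q)-M_n+o(1)$ and $C=q-G+o(1)$. Since $C$, $G$ and $M_n$ are monotone there, the contribution is $-F(q)G+A[G,M_n]+o(1)$.

Using $F(q)=q/(1-q)$, we obtain

$$v=-\frac G{1-q}+(1-q)M_n+A[G,M_n]+o(1).$$

The right side changes by $o(1)$ when $t$ moves by $W$. The average of $v$ over such a window is $O(1/W)$. For diagonal $Z$ this follows from Lemma 1, and otherwise from an integration by parts. This proves (S3). ∎

**Lemma 3.** *Given $\varepsilon,c>0$, there is an integer $p$ with the following property for large $n$. Any interval with $\rho\le\rho_1$ that contains $p$ nonoverlapping subintervals with $G\ge\varepsilon$ has $G>q-c$.*

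*Proof.* We have $M_n\ge M(G)$. If both parts of a split interval have $G\ge g$, then (S3) gives $P(G)\ge gM(g)-o(1)$ on the whole interval. A direct calculation yields

$$gM(g)-P(g)=C-(1-C)F(C),\qquad C=q-g.$$

By (3), this is bounded below by a positive constant for $g\in[\varepsilon,q-c]$. Since $P$ is increasing and Lipschitz, each doubling of the number of subintervals raises the lower bound on $G$ by a fixed amount, until it exceeds $q-c$. ∎

**Lemma 4.** *Suppose that $G_n(J_n)\le q-c$ and $\rho_n(J_n)\to0$. After a change of clock mapping $J_n$ onto $[0,1]$, a subsequence of $G_n$ converges uniformly to a solution of (5).*

*Proof.* For each $j\ge1$, cut $J_n$ from left to right into blocks with $G_n=1/j$, the last one possibly incomplete. By Lemma 3 there are at most $p_j$ blocks for large $n$. Let $\pi_{n,j}$ be the probability measure giving equal mass to the blocks, spread uniformly on each. Use the distribution function of $\sum_j2^{-j}\pi_{n,j}$ as the clock.

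An interval of new length below $2^{-j}/p_j$ meets at most two blocks. By (S2) it has $G_n\le1/j+\sqrt{2/j}+o(1)$. Using (S2) again, the $G_n$ are asymptotically equicontinuous. The Arzelà–Ascoli theorem gives a limit, and (S3) becomes (5). ∎

**A stationary solution.** Take $Z=1$, $r=0$ and $T_n\downarrow T_d$. Define $\tau_n$ by $C_n(\tau_n)=q/2$, which Lemma 1 allows. Lemma 3 shows that $\limsup_nG_n(\tau_n/p)\to0$ as $p\to\infty$. By (S2) and (S3), a subsequence of $G_n(\tau_nt)$ converges locally uniformly to a solution $g_*(t-s)$ of (5) on the whole line. It has $g_*(1)=q/2$, and $g_*(\infty)=q$ by Lemma 3.

## III. RIGIDITY: PROOF OF THEOREM 1

Let $G\not\equiv0$ be a solution on a compact interval $J$. Since $M(g)=F'(q)g+O(g^2)$ and $P(g)=F'(q)\lambda g^2+O(g^3)$, there is a constant $E$ such that

$$f_-(G)\le Q[G]\le f_+(G),\qquad f_\pm(g)=\lambda g^2\pm Eg^3. \tag{S4}$$

The quadrant property gives $Q[G](t,s)\le G(t,s)[G(t,u)+G(u,s)]$. Also $M(g)\le F'(q)g$, and $P(g)/g^2$ is bounded below on $(0,q]$. Hence

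$$G(t,s)\le{\rm const}\times[G(t,u)+G(u,s)]. \tag{S5}$$

For $\sigma=\pm$, put $w_\sigma(y)=y(1+Ky)^{\sigma}$. Let $V(x)=w_\sigma(y)$, where $y$ is any constant multiple of $x^b$. Then

$$\sigma\{f_{-\sigma}(V)-Q[V]\}=[2K(\lambda-\lambda')-E]\,y^3+O(y^4)\ge0 \tag{S6}$$

for $K$ large and $y$ small. Here $\lambda'=\int_0^1(1-u)^{2b}\,d(u^b)<\lambda$. We fix such a $K$. Below, $\delta$ is a sufficiently small constant depending only on $F$.

### Bounds propagate to larger scales

**Lemma 5.** *There are constants $B$ and $L_0\ge2B$ with the following property. Let $\nu$ be a finite nonatomic measure on $J$, and let $L\ge L_0$, $0<\alpha\le1$, $\varepsilon>0$. Suppose that*

- *$\sigma(G-\nu^b)\le0$ on intervals with $\varepsilon\le\nu\le L\varepsilon$;*
- *$\sigma(G-\nu^b)\le\alpha\varepsilon^b$ on intervals with $\nu\le\varepsilon$.*

*Then, on every interval with $G\le\delta$,*
$$\sigma\big\{G-w_\sigma\big((1+\sigma B\alpha/L)\,\nu^b\big)\big\}\le\varepsilon^b.$$

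*Proof.* The case $\nu\le\varepsilon$ is immediate. Put

$$\kappa=B\alpha/L,\quad k=\kappa\varepsilon^b,\quad V(x)=w_\sigma\big((1+\sigma\kappa)x^b\big),\quad \psi=(V-\sigma k)_+ .$$

Then $\sigma[G-\psi(\nu)]$ is at most $0$ for $\varepsilon\le\nu\le L\varepsilon$, and at most $\alpha\varepsilon^b+k$ for $\nu\le\varepsilon$. It suffices to show that it is nonpositive whenever $\nu\ge\varepsilon$ and $G\le\delta$.

Suppose that this fails on some interval. Take a shortest subinterval $[s,t]$ with measure $x\ge L\varepsilon$ on which $\sigma[G-\psi(\nu)]\ge0$. There $G=\psi(x)\le\delta$, and $\sigma[G-\psi(\nu)]\le0$ on all its subintervals with $\nu\ge\varepsilon$.

Compare the regions defining $Q[G]$ and $Q[\psi]$. Their inclusion can fail only through points $u$ within measure $\varepsilon$ of an endpoint. Those near $s$ affect only heights between $\psi(x-\varepsilon)$ and $\psi(x)$, where they change each horizontal section by at most $\alpha\varepsilon^b+k$. The same holds near $t$ with the axes exchanged. Thus

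$$\sigma\{Q[G]-Q[\psi]\}\le2(\alpha\varepsilon^b+k)[\psi(x)-\psi(x-\varepsilon)]\le c_1(\alpha\varepsilon^b+k)\frac{V(x)}L, \tag{S7}$$

with $c_1$ independent of $B$.

The shift by $k$ produces a gain, because $\lambda<1$. For $\sigma=-$ and small $\delta$,

$$Q[\psi]=Q[V]+2kV+k^2,\qquad f_+(\psi)-f_+(V)\le(1+\lambda)(kV+k^2/2).$$

For $\sigma=+$, the shift removes two strips of width $k$ from the region, so

$$Q[\psi]\le Q[V]-2kV(x-\varepsilon)+k^2,\qquad f_-(V)-f_-(\psi)\le2\lambda kV.$$

In both cases, (S6) and a large enough $L_0$ give

$$\sigma\{f_{-\sigma}(\psi)-Q[\psi]\}\ge(1-\lambda)kV(x).$$

Combining this with (S4), (S7) and $G=\psi(x)$ yields $(1-\lambda)B\le c_1(1+B/L)$. This is false if $B$ is large and $L_0\ge2B$. ∎

Call a finite nonatomic measure $\mu$ a *clock of distortion $R\ge1$* if

$$w_-(\mu^b)\le G\le w_+(R\mu^b)\qquad\text{on all intervals with }G<\delta. \tag{S8}$$

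Clocks have a compactness property. If a sequence of measures satisfies (S8) up to additive errors tending to zero, then a subsequence converges to a clock of distortion $R$. Indeed, the lower bound and the uniform continuity of $G$ make the distribution functions asymptotically equicontinuous.

### Step 1: a clock of finite distortion exists

Cut $J$ from left to right into blocks with $G=\varepsilon^b$, the last one possibly incomplete. Let $\mu_\varepsilon$ give mass $\varepsilon$ to each block, spread uniformly.

An interval with $\mu_\varepsilon\ge3\varepsilon$ contains a complete block, so it has $G\ge\varepsilon^b$. By (S5), an interval with $\mu_\varepsilon\le3L_0\varepsilon$ has $G\le{\rm const}\times\varepsilon^b$.

Lemma 5 therefore applies with $\alpha=1$ and $L=L_0$. We use it with $\sigma=-$ for a small fixed multiple of $\mu_\varepsilon$, and with $\sigma=+$ for a large one. Letting $\varepsilon\to0$ produces a clock. By compactness there is a clock $\mu$ of minimal distortion $R$.

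### Step 2: the minimal distortion is one

This step is modeled on the reduction of oscillation in elliptic regularity theory. Suppose that $R>1$, and fix a large $L$. Cut $J$ into blocks of $\mu$-measure $\varepsilon$. As $\varepsilon\to0$, on intervals with $\mu\le2L^2\varepsilon$,

$$[1-o(1)]\mu^b\le G\le[R+o(1)]\mu^b,\qquad Q[G]=[\lambda+o(1)]G^2 .$$

Call a block *high* if $G\ge\frac12(1+R)\varepsilon^b$ on it, and *low* otherwise.

We claim that there is $\eta=\eta(L,R)>0$ such that, for small $\varepsilon$ and $\mu(I)\le2L^2\varepsilon$:

- if $I$ contains a high block and both its neighbors, then $G(I)\ge(1+\eta)\mu(I)^b$;
- if $I$ contains a low block and both its neighbors, then $G(I)\le(1-\eta)R\mu(I)^b$.

To see this, let $[s,u]$ be the block and $t$ the right end of $I$. The region of $Q[G](t,s)$ contains that of $\mu^b$, up to a dilation by $1-o(1)$. The boundary of the latter passes through $(\varepsilon^b,\mu([u,t])^b)$. If the block is high, the rectangle attached to $u$ protrudes beyond this boundary. The extra area is at least a constant times $\varepsilon^{2b}$, since $\varepsilon\le\mu([u,t])\le2L^2\varepsilon$. Hence $G(t,s)\ge(1+\eta_1)\mu([s,t])^b$ for some $\eta_1>0$.

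Repeat the argument with $[s,t]$ in place of the block, extending to the left end of $I$. For a low block, the excluded quadrant removes a comparable area from the region of $R\mu^b$. This proves the claim.

Choose $\theta>0$ small compared with $\eta$, and define

$$\nu_-=(1+\theta\,\mathbb 1_{\rm high})\,\mu,\qquad \nu_+=R^{1/b}(1-\theta\,\mathbb 1_{\rm low})\,\mu .$$

Consider an interval with $L\varepsilon/2\le\mu\le2L^2\varepsilon$. If it contains a high block with both neighbors, the claim gives $G\ge\nu_-^b$. Otherwise high blocks occupy measure at most $4\varepsilon$ in it, so $\nu_-\le(1+8\theta/L)\mu$. Arguing likewise for low blocks, we obtain for small $\varepsilon$

$$[(1-10\theta/L)\nu_-]^b\le G\le[(1+10\theta/L)\nu_+]^b .$$

On smaller intervals these inequalities hold with relative error $O(\theta)$. Apply Lemma 5 to the two measures in brackets, at the scales $L\varepsilon$ and $R^{1/b}L\varepsilon$ respectively, with $\alpha=O(\theta)$. On all intervals with $G\le\delta$, this gives

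$$w_-\big((1-c_2\theta/L)\nu_-^b\big)-o(1)\le G\le w_+\big((1+c_2\theta/L)\nu_+^b\big)+o(1),$$

where $c_2$ depends only on $F$.

Every block is high or low, so $\nu_+\le R^{1/b}\nu_-/(1+\theta)$. Letting $\varepsilon\to0$ yields a clock of distortion

$$\frac{R}{(1+\theta)^b}\,\frac{1+c_2\theta/L}{1-c_2\theta/L}.$$

This is smaller than $R$ if $L$ was chosen large compared with $c_2/b$ and $\theta$ is small. The contradiction shows that $R=1$. Therefore

$$G=\mu^b+O(\mu^{2b})\qquad(\mu\to0). \tag{S9}$$

### Step 3: from small intervals to all intervals

Apply (S9) to $g_*$. Short intervals of equal length then have asymptotically equal measure, so its clock is a multiple of Lebesgue measure. Rescale time so that $g_*(t)=t^b+O(t^{2b})$, and set $\Phi=q-g_*$.

Return to a general $G$ with clock $\mu$, and fix $c>1$. By (S9), the strict inequalities

$$g_*(\mu/c)<G<g_*(c\mu) \tag{S10}$$

hold for small positive $\mu$. Suppose that one of them fails, and take a shortest interval with $\mu>0$ where it does. On that interval $G$ equals the barrier, which is itself a solution of (5). The two areas $A$ must therefore be equal.

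However, one region contains the other. At a point $u$ splitting the measure in half, the corner of the rectangle of $G$ lies strictly off the boundary of the barrier's region. By the rectangle and quadrant properties, the areas differ. This contradiction proves (S10) for all $\mu>0$.

Letting $c\downarrow1$ gives $G=g_*(\mu)$, and $h$ is the distribution function of $\mu$. Applying (S10) to $G=g_*$ shows that $g_*$ is strictly increasing. The converse statement follows from the invariance of $A$ under changes of clock. ∎

## IV. PROOF OF THEOREM 2 AND ITS COROLLARY

### The diameters have no time to move

Let $\lambda\le\pi/4$, so that $b\ge1/2$. We show that

$$G_n(J_n)\le q-c\quad\Longrightarrow\quad\rho_n(J_n)\to0. \tag{S11}$$

Decrease $\delta$ and $\rho_1$ if necessary. For $G\le\delta$ and $\rho\le\rho_1$, (S1) gives $M_n\ge M(G)+\frac12\partial_DF(q,1)\rho$. Then (S3) implies

$$f_+(G)\ge Q[G]+\tfrac12\chi\rho-o(1).$$

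Let $V(x)=w_-(x^b)$ on an interval $[0,x_0]$ where $V\le\delta$ and (S6) holds. Because $2b\ge1$, the function $f_+(V(x))$ is Lipschitz, with some constant $c_3$.

Suppose that $G\ge V(k\rho)-o(1)$ whenever $k\rho\le x_0$ and $\rho\le\rho_1$. This is true for $k=0$. Put $k'=k+\chi/(2c_3)$, and consider an interval with $k'\rho\le x_0$ and $\rho\le\rho_1$. Either $G>\delta$, or

$$f_+(G)\ge f_+(V(k\rho))+\tfrac12\chi\rho-o(1)\ge f_+(V(k'\rho))-o(1).$$

The bound therefore holds for $k'$, and by induction for arbitrarily large $k$. Consequently, for each fixed $x>0$, every interval with $\rho\ge x$ has $G\ge V(x_0)-o(1)$. If $\rho_n(J_n)$ stayed bounded away from zero along a subsequence, $J_n$ would contain a subinterval with $\rho\le\rho_1$ made of any prescribed number of such pieces. This contradicts Lemma 3 and proves (S11). When $r_n=0$, (S11) is trivial.

### The composition law

Suppose that (7) fails along a sequence of triples $s_n<u_n<t_n$. We may replace $\bar C_n$ by $q-G_n$.

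If $G_n(t_n,s_n)$ stays away from $q$ along a subsequence, then (S11) and Lemma 4 give a limiting solution of (5) that violates the composition law. Theorem 1 excludes this.

Otherwise $\bar C_n(t_n,s_n)\to0$, while the composition in (7) stays above some $2c>0$. Shrink the interval around $u_n$ until $G_n=q-c$. The composition can only increase, so we are back in the first case. This proves (7).

For a time-independent algorithm, iterating (7) gives $C_n(\tau_nt)\to\Phi(t)$ for rational $t$. Monotonicity extends this to all $t>0$. ∎

For $\lambda\le\pi/4$ and small constant $r>0$, (S11) shows that the relaxation time is finite at $T_d$. Without swap it is infinite, by Lemma 1. Continuity in $T$ gives the unbounded speedup announced after Theorem 2.

### Mean trajectories

Run $A$ and $B$ from the same configuration with independent noises. The overlap of their endpoints equals $N^{-1}\langle\bar{\mathbf x}_A(t_n)\cdot\bar{\mathbf x}_B(t_n')\rangle$.

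By detailed balance, this is also the correlation $C(t_n',-t_n)$ of a single algorithm, which applies the protocol of $A$ backwards before time $0$ and that of $B$ afterwards. This algorithm is diagonal, so Theorem 2 shows that the overlap tends to $c\circ c$. The same argument applies to the pairs $(A,A)$ and $(B,B)$. Expanding the square gives (8). ∎

## V. PARAMETRIC PLOTS AND PROOF OF THEOREM 3

### The probe

For time-independent algorithms, write $\tilde f(z)=z\int_0^\infty e^{-zt}f(t)\,dt$. A component with friction $Z_i$ has transform $(zZ_i+\tilde m)/(1+zZ_i+\tilde m)$. After rescaling time by any diverging factor, the friction terms vanish and

$$\tilde C_a=\frac{a\tilde C}{1+(a-1)\tilde C}+o(1).$$

Suppose that the rescaled $q-C_n$ converges to $\Delta$, with $\Delta(0^+)=0$. The probe correlation is monotone, by the argument of Lemma 1. The continuity theorem for Laplace transforms then gives its limit at continuity points:

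$$q_a-C_a=e_a\sum_{j\ge1}\vartheta^{j-1}\Delta^{*j}=e_a\{\Delta+\vartheta\,Q[\Delta]+O(\Delta^3)\}. \tag{S12}$$

Here $\Delta^{*j}\le\Delta^j$ are Stieltjes convolution powers, and the series converges because $\vartheta q<1$. Thus $\lambda_{\rm eff}$ is the limit of $Q[\Delta]/\Delta^2$ at the origin. Under Theorem 2, $\Delta=q-\Phi$. The plot is then independent of the algorithm, and $\lambda_{\rm eff}=\lambda$.

### The square-root law

Let $\lambda>\pi/4$ and $T=T_d$. Put $k_*^2=\chi/(\lambda-\pi/4)$. Fix $k>k_*$ and set $\psi(t)=k\sqrt{rt}$. We claim that $C(t)>q-\psi(t)$ for $rt\le x_k$, where $x_k>0$ does not depend on $r$.

Suppose that equality first occurs at such a time $t$. Up to that time, $m\ge F(q)-M_\psi$, where $M_\psi=F(q)-F(q-\psi,D)$. Insert this bound in (2), integrate by parts, and use $C\ge q-\psi$. The result is

$$v\le-\frac{\psi}{1-q}+(1-q)M_\psi+A[\psi,M_\psi]=F'(q)\,rt\,\Big\{\chi-\Big(\lambda-\frac\pi4\Big)k^2+O(\sqrt{rt})\Big\}.$$

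This is negative for small $rt$, whereas $v>0$ by Lemma 1. The claim follows.

Let $\Delta$ be a limit point of $q-C_n(x/r_n)$. Such points exist by Helly's theorem. The claim gives $\limsup_{x\to0}\Delta/\sqrt x\le k_*$. Together with (S2), it also makes the convergence uniform on a neighborhood of $0$, with $q-C_n$ replaced by $G_n$. Equations (S1) and (S3) then yield

$$\lambda\Delta^2-Q[\Delta]=\chi x+O(x^{3/2}).$$

Let $k_-=\liminf_{x\to0}\Delta/\sqrt x$. Monotonicity of $Q$ gives $\lambda k_-^2\ge\frac\pi4k_-^2+\chi$, so $k_-\ge k_*$. Hence $\Delta\sim k_*\sqrt x$ and $Q[\Delta]/\Delta^2\to\pi/4$. By (S12), $\lambda_{\rm eff}=\pi/4$.

If (7) held, $\Phi^{-1}(q-\Delta(x))$ would be additive and monotone, hence linear. Then $\Delta$ would scale as $x^b$ with $b<1/2$, a contradiction.

Finally, at fixed $r_n$ the correlations depend continuously on $T$ over bounded times. Choose $T_n\downarrow T_d$ so fast that they differ from those at $T_d$ by $o(1)$ up to time $n/r_n$. The limits above are unchanged. By Lemma 1, the dynamics with and without swap both satisfy (H) and relax to zero at these temperatures. Theorem 2 applies to the one without swap, whose plot has $\lambda_{\rm eff}=\lambda\ne\pi/4$. ∎
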